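\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\sK}{{\sf K}}
\newcommand{\sS}{{\sf S}}
\newcommand{\sT}{{\sf T}}
\newcommand{\sW}{{\sf W}}
\newcommand{\mfa}{{\mathfrak A}}
\newcommand{\mfp}{{\mathfrak P}}
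\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\rk}{\mathrm{rk}\,}

\title[Categorical wallcrossing in the ADHM theory of curves]
{Categorical Wallcrossing in the ADHM Theory of Curves for Arbitrary Framing Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The wallcrossing formula of Chuang, Diaconescu and Pan for ADHM invariants of
curves is lifted from numbers to categories of matrix factorizations, and extended
from framing rank one to all framing ranks, in every genus. At each wall we construct
categories with two finite semiorthogonal decompositions, built from the quasi-BPS
categories of the two adjacent chambers. Twisting by finite Heisenberg groups yields
one Kontsevich-Soibelman identity in a Grothendieck ring of dg categories for every
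root of unity. Together these identities determine the class of each quasi-BPS
category on one side of the wall from the classes on the other side.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Fix a smooth complex projective curve $X$ of genus $g$ and line bundles $M_1,M_2$
with $M_1\otimes M_2\simeq K_X^{-1}$, and write $L_i=M_i^{-1}$. An ADHM sheaf consists
of a coherent sheaf $E$, a finite dimensional vector space $V$, and maps
\[
\Phi_i:E\to E\otimes L_i,\qquad \psi:V\otimes\CO_X\to E,\qquad \phi:E\to V\otimes K_X
\]
subject to
\be\label{eq:ADHM}
[\Phi_1,\Phi_2]+\psi\phi=0 .
\ee
Morphisms act on both $E$ and $V$. The type is $\gamma=(r,e,v)=(\rk E,\deg E,\dim V)$,
and $v$ is called the framing rank. Objects with $v=0$ are Higgs sheaves.
For $r\geq 1$ and $\delta\in\IR$ put $\mu=(e+\delta v)/r$. An object is
$\delta$-semistable if all its subobjects satisfy $e'+\delta v'\leq \mu r'$.
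For $r=0$ we regard exactly the objects with $E=0$ as semistable.

The closest earlier results are the following.
\begin{itemize}
\item For $v=1$, Diaconescu \cite{D1,D2} constructed invariants $A_\delta(r,e)$ in each
chamber. For $\delta\gg0$ they count stable pairs on the total space of $L_1\oplus L_2$.
\item Chuang, Diaconescu and Pan \cite[Thm. 1.1]{CDP} expressed the jump of $A_\delta(r,e)$
at a wall through Higgs sheaf invariants $H(r,e)$, using \cite{JS}, and matched the
result with the formula of Kontsevich and Soibelman \cite{KS}. They treated $v=2$ in
\cite{CDP2} and proposed a motivic refinement in \cite{CDP3}.
\item Toda \cite{T1,T2} attached categories to such moduli spaces on local surfaces.
He obtained fully faithful wallcrossing functors for the resolved conifold, and under
reducedness assumptions on the curve class.
\item P\u adurariu and Toda introduced quasi-BPS categories, in particular for Higgs bundles
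\cite{PT3}. They found explicit semiorthogonal decompositions for the DT/PT wall
\cite{PT1,PT2} and for Joyce-Song pairs \cite{PT4}. See also \cite{Ch,BPT}.
\end{itemize}

In the explicit categorical wallcrossing formulas just listed, the objects which split off at
the wall have zero antisymmetrized Euler pairing with each other. For $v\geq2$ this fails,
and strictly semistable objects occur inside the chambers. The goal of this paper
is a categorical wallcrossing formula valid for all types $(r,e,v)$, all walls and all
$(X,M_1,M_2)$.

The proof adds an auxiliary framing and varies its stability parameter. For numerical and
motivic invariants this device appears in \cite{R1,ADJM,Mo}. Our window categories
come from \cite{SV,HLS}, and their decomposition in section \ref{windows} is a variant
for many vertices of the one in \cite{PT1}. Two further ingredients are needed. One is
a smooth ambient stack with a good moduli space at every wall. The other is a twist by
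Heisenberg groups, which recovers the weight grading lost by the auxiliary framing.

\subsection{Wallcrossing formula}
For $\gamma=(r,e,v)$ put
\[
n(\gamma)=e-r(g-1),\qquad |\gamma|=r+v,\qquad
\varsigma_\pm(\gamma)=\pm\frac{v}{|\gamma|},\qquad
\langle\gamma,\gamma'\rangle=n(\gamma)v'-n(\gamma')v,
\]
and let $j(\gamma)=\gcd(r,e,v)$. Section \ref{charts} defines two-periodic dg categories
$\CT^\delta_\tau(\gamma)$, $\tau\in\IQ/\IZ$, the quasi-BPS categories of $\delta$-semistable
ADHM sheaves. They vanish unless $j(\gamma)\tau\in\IZ$. For $v=1$ and noncritical $\delta$ there
is thus a single category, and its Euler characteristic is $\pm A_\delta(r,e)$.

Let $\sK$ be the Grothendieck ring, in the sense of \cite{BLL}, of semiorthogonal
components of matrix factorization categories on quotients of smooth separated algebraic spaces
by finite groups. Its relations come from finite semiorthogonal decompositions, and
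its product is the tensor product. We will see that the $\CT^\delta_\tau(\gamma)$ below are
such components.

Fix $\delta_c,\mu\in\IQ$ and let
\[
\sS=\{(r,e,v)\in\IZ^3 \mid r,v\geq0,\ r+v>0,\ e+\delta_cv=\mu r\}.
\]
For $\gamma\in\sS$ write $\CT^\pm_\tau(\gamma)$ for the categories with $\delta$ slightly
above, respectively below, $\delta_c$. For a primitive $\gamma_0=(r_0,e_0,v_0)\in\sS$ define
$\Lambda^\pm_\tau$ by
\[
\log\Big(1+\sum_{j\geq1}[\CT^\pm_\tau(j\gamma_0)]z^j\Big)=\sum_{j\geq1}\Lambda^\pm_\tau(j\gamma_0)z^j .
\]
Put $\varepsilon=r_0\deg M_1+v_0(n(\gamma_0)+1)$. For a root of unity $\zeta$ set
\be\label{eq:J}
J^\pm_\zeta(j\gamma_0)=\frac1j\sum_{q=1}^{j}\zeta^{\,q+\varepsilon\binom j2}
\Lambda^\pm_{q/j}(j\gamma_0)\in\sK\otimes\IC\qquad\text{if }\zeta^j=1,
\ee
and $J^\pm_\zeta(j\gamma_0)=0$ otherwise. Finally let ${\sf e}_\gamma$, $\gamma\in\sS$, be
the basis of a Lie algebra over $\sK\otimes\IC$, completed with respect to $|\gamma|$, with
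$[{\sf e}_\gamma,{\sf e}_{\gamma'}]=\langle\gamma,\gamma'\rangle{\sf e}_{\gamma+\gamma'}$.
The following theorem is proven in section \ref{wallsect}.

\begin{theo}\label{main}
$(i)$ Let $\gamma\in\sS$ and let $m$ be sufficiently large. There is a category
${\mathcal D}_m(\gamma)$ of matrix factorizations on a smooth algebraic space which has, for
each of the two signs, a finite semiorthogonal decomposition
\be\label{eq:SOD}
{\mathcal D}_m(\gamma)=\big\langle\,\CT^\pm_{\tau_1}(\gamma_1)\otimes\cdots\otimes
\CT^\pm_{\tau_l}(\gamma_l)\,\big\rangle .
\ee
The components are indexed by decompositions $\gamma=\gamma_1+\cdots+\gamma_l$ in $\sS$ and numbers
$\tau_i\in\frac{1}{j(\gamma_i)}\IZ$ such that
$\varsigma_\pm(\gamma_i)\geq\varsigma_\pm(\gamma_{i+1})$, with $\tau_i<\tau_{i+1}$ in case of
equality, and
\[
0<j(\gamma_i)\tau_i\leq m|\gamma_i|+\langle\gamma_i,\gamma_{i+1}+\cdots+\gamma_l\rangle .
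\]
$(ii)$ For every root of unity $\zeta$,
\be\label{eq:KS}
\prod_{\varsigma_+\downarrow}\exp\Big(\sum_{j\geq1}J^+_\zeta(j\gamma_0)\,{\sf e}_{j\gamma_0}\Big)
=\prod_{\varsigma_-\downarrow}\exp\Big(\sum_{j\geq1}J^-_\zeta(j\gamma_0)\,{\sf e}_{j\gamma_0}\Big).
\ee
The products run over the primitive $\gamma_0\in\sS$, with the indicated slope decreasing from left to right.
\end{theo}

The case $\zeta=1$ is the Kontsevich-Soibelman formula with categories as coefficients. It sees
only a sum over $\tau$, and the other roots of unity separate the summands. Indeed, ordered
factorizations are unique, so \eqref{eq:KS} determines all $J^+_\zeta$ from the $J^-_\zeta$.
Inverting the Fourier transform \eqref{eq:J} and exponentiating gives the following.

\begin{coro}
In $\sK\otimes\IC$ each class $[\CT^+_\tau(\gamma)]$ is a polynomial in the classes
$[\CT^-_{\tau'}(\gamma')]$, and conversely. The polynomials depend only on the numerical data.
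\end{coro}

For $\zeta=1$, the terms of \eqref{eq:KS} with $v=1$ read
\be\label{eq:vone}
[\CT^+_0(\alpha,1)]=\sum_{l\geq1}\frac{1}{(l-1)!}\sum_{\alpha_1+\cdots+\alpha_l=\alpha}
[\CT^-_0(\alpha_l,1)]\prod_{i=1}^{l-1}n(\alpha_i)J_1(\alpha_i,0).
\ee
Here $\alpha=(r,e)$, the types $(\alpha_i,0)$ for $i<l$ and $(\alpha_l,1)$ lie in $\sS$, and
$J_1(\alpha_i,0)$ does not depend on the sign. Section \ref{numsect} shows that the Euler
characteristic of \eqref{eq:vone} is the formula of \cite[Thm. 1.1]{CDP}. Unlike that formula,
\eqref{eq:vone} remains nontrivial for $g\geq1$. Section \ref{conifold} works out an example with $\zeta\neq1$.

The theorem does not assert that $\CT^+_\tau(\gamma)$ itself decomposes into products of the
categories $\CT^-$, and we have not been able to prove this for general $v$. By section \ref{conifold}, it would
give two-periodic full exceptional collections on all fine Kronecker moduli spaces.

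\section{Window Categories for ADHM Quiver Sheaves}

\subsection{Brief review of matrix factorizations and moduli stacks}
Let $\CZ$ be a smooth quotient stack of finite type, and let $D(\CZ)$ be its bounded derived
category. Let $w$ be a function on $\CZ$ vanishing on its critical locus, with derived zero fiber
$\CZ_0$. Then $\MF(\CZ)$ is the idempotent completion of
$D^b\mathrm{Coh}(\CZ_0)/\mathrm{Perf}(\CZ_0)$. Tensor products are two-periodic and idempotent
complete, and potentials are added on products. We use the following known facts.
\begin{itemize}
\item[(M1)] Restriction to an open neighborhood of the critical locus is an equivalence on $\MF$ \cite{PV}.
\item[(M2)] Let $\CZ\subset\CZ'$ be the zero locus of a transverse section $s$ of a vector bundle $\CG$,
and suppose $w$ is defined on $\CZ'$. Pullback to $\CG^\vee|_\CZ$ followed by pushforward is an equivalence
$\MF(\CZ,w)\simeq\MF(\mathrm{Tot}\,\CG^\vee,w+\langle s,\cdot\rangle)$ \cite{Hi}.
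(If $w|_\CZ$ is not flat, multiply first by $({\mathbb A}^2,xy)$.)
\item[(M3)] For quotients of smooth separated algebraic spaces by finite groups, the external product
$\MF(\CZ)\otimes\MF(\CZ')\to\MF(\CZ\times\CZ')$ is an equivalence \cite{Pr}.
\item[(M4)] For a thick subcategory $\CC\subset D(\CZ)$, let $\MF(\CC)\subset\MF(\CZ)$ be the thick
subcategory generated by the complexes on $\CZ_0$ whose pushforward lies in $\CC$. It is obtained from the
$\IC[w]$-linear category $\CC$ by taking modules over the Koszul algebra of $w$ and inverting the
periodicity operator. Hence $\IC[w]$-linear functors, adjunctions and finite semiorthogonal decompositions
pass from $\CC$ to $\MF(\CC)$ \cite{Pr,HLP}.
\item[(G1)] Consider stacks locally of finite type with affine diagonal. The stack $\mathfrak{Coh}(X)$ and the
stacks $BGL_n$ are $\Theta$-reductive and S-complete. This property passes to products, to relatively affine stacks,
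and to the semistable locus of a line bundle when that locus is open. In finite type it is equivalent to the
existence of a separated good moduli space \cite{AHLH}.
\item[(G2)] Let $\CZ$ be smooth with a good moduli space, and take a closed point with stabilizer $G$ and
tangent space $T$. Then $\CZ$ and $[T/G]$ become isomorphic after base change to the completed local rings of
their good moduli spaces \cite{AHR}. We call this the local model. The stacks of graded and of filtered points commute with
the base change. For $[T/G]$ they are the disjoint unions of the $[T^\lambda/G^\lambda]$ and of the
$[T^{\lambda\geq0}/G^{\lambda\geq0}]$ over conjugacy classes of cocharacters $\lambda$ \cite{HL2}.
\item[(G3)] Let $[T/G]$ have a Kempf-Ness stratification. For each unstable stratum choose a half-open interval
whose length is the absolute weight of the determinant of the normal bundle. Restriction to the semistable
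locus is fully faithful on complexes whose weights along the centers of the strata lie in these intervals
\cite[Thm. 2.10]{HL}.
\end{itemize}
On a local model every perfect complex has a minimal resolution. It is therefore an iterated extension of
shifted bundles $\Gamma\otimes\CO$, where $\Gamma$ runs over the irreducible representations in the cohomology
of its fiber at the origin.

\subsection{Application to ADHM quiver sheaves}\label{charts}
A semistable ADHM sheaf is locally free, since the torsion of $E$ gives a subobject with $V'=0$.
The Harder-Narasimhan slopes of $E$ are bounded in terms of $r$ and $\mu$. Indeed, let $E'$ be $0$, $E$, or a step of
the filtration at which the slope drops by more than $\max(0,\deg L_1,\deg L_2)$. Then $E'$ is preserved by the
$\Phi_i$. If all slopes of $E'$ exceed $2g-2$, then $(E',0)$ is a subobject. If all slopes of $E/E'$ are
negative, then $(E/E',0)$ is a quotient. Applying this to the first and the last such gap gives the bounds.

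Let $D\subset X$ be a finite set. Let $\CV_D(\gamma)$ be the stack of data $(E,V,\Phi,\psi,\xi,\eta)$, where $E$ is
a vector bundle with $H^1(\End E\otimes L_1(D))=H^1(E(D))=0$ and
\[
\begin{aligned}
&\Phi:E\to E\otimes L_1(D), &\qquad& \psi:V\otimes\CO_X\to E(D),\\
&\xi:E|_D\to (E\otimes L_2)|_D, && \eta:E|_D\to V\otimes K_X|_D .
\end{aligned}
\]
It is a vector bundle over an open substack of $\mathrm{Bun}_{r,e}\times BGL_v$, hence smooth. Put
\[
w=\sum_{p\in D}\mathrm{res}_p\big(\mathrm{tr}\,\xi\Phi+\mathrm{tr}\,\eta\psi\big).
\]
The critical locus of $w$ is the stack of those ADHM sheaves which satisfy the two vanishing conditions. Indeed, the
derivatives in $\xi,\eta$ say that $\Phi_1=\Phi$ and $\psi$ have no poles. By Serre duality, the derivatives
in $\Phi,\psi$ say that $(\xi,\eta)=(\Phi_2,\phi)|_D$ for unique global maps $\Phi_2,\phi$. The derivative along
$H^1(\End E)$ is then Serre dual to \eqref{eq:ADHM}. With relative duality this computation holds over any base.

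At a direct sum, the class of the tangent complex of $\CV_D$ is biadditive in the summands. The part
consisting of maps from a summand of type $\gamma$ to one of type $\gamma'$ has rank
\be\label{eq:B}
B(\gamma,\gamma')=(\deg L_1+2|D|)rr'+v\,n(\gamma')+|D|(vr'+rv')-vv' .
\ee
Thus $B(\gamma',\gamma)-B(\gamma,\gamma')=\langle\gamma,\gamma'\rangle$.

Let $\gamma=j\gamma_0$ with $\gamma_0$ primitive, and put $N=B(\gamma_0,\gamma_0)$. Note that
$N\equiv\varepsilon \pmod 2$. Choose $D$ and a finite type open substack $\CH\subset\CV_D(\gamma)$ whose critical
locus is the stack of all $\delta$-semistable ADHM sheaves of type $\gamma$. This is possible by boundedness.
For $1\leq i\leq j$ let $\sigma_i$ be the direct sum map to $\CH$ from the appropriate open substack of
$\CV_D(i\gamma_0)\times\CV_D((j-i)\gamma_0)$. The weights of a pullback by $\sigma_i$ always refer to the scalar
automorphisms of the first summand. Following \cite{PT3}, define
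$\CT^\delta_\tau(\gamma)\subset\MF(\CH)$ as the full subcategory of objects $F$ such that, for all $i$, the weights $q$
of $\sigma_i^*F$ satisfy
\be\label{eq:qBPS}
0\leq q-N\binom i2-i\tau\leq Ni(j-i).
\ee
For $i=j$ this says that $F$ has central weight $N\binom j2+j\tau$.

\begin{lemm}\label{indep}
Up to equivalence, $\CT^\delta_\tau(\gamma)$ is independent of $\CH$ and $D$, and depends on $\tau$ only modulo $\IZ$.
\end{lemm}

{\it Proof.} Independence of $\CH$ follows from (M1), applied also to the sources of the $\sigma_i$.
Fix a point $o\in X$. The line bundles $\det E_o$, $\det R\Gamma(E)$ and $\det V$ have weights $r$, $n$ and $v$. Some product
$\mathcal L$ of their powers has weight one on $\gamma_0$, and tensoring with it shifts $\tau$ by one.

It remains to add one point $p$ to $D$. The polar parts of $\Phi,\psi$ at $p$ form a transverse section of
$\CG=\End(E_p)\oplus\Hom(V,E_p)$, and $(\xi_p,\eta_p)$ are coordinates on $\CG^\vee$. So (M2) gives an
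equivalence $\Psi$ between the two factorization categories. Put $c=r_0^2+r_0v_0$. Then $N$ increases by $2c$,
and $\sigma_i^*\CG=\CG_{-1}\oplus\CG_0\oplus\CG_1$, where the parts $\CG_{\pm1}$ of weight $\pm1$ have rank $ci(j-i)$.

On the direct sum locus the section is a transverse section of $\CG_0$. Let $\Psi_0$ be the corresponding equivalence.
By excess intersection, $\sigma_i^*\Psi F$ has a finite filtration with quotients
$\Psi_0(\sigma_i^*F\otimes\wedge^d(\CG_{-1}\oplus\CG_1)^\vee)[d]$. Each extreme weight of this exterior algebra is
carried by a single line bundle. Hence the largest weight of $\sigma_i^*F$ goes up by exactly $ci(j-i)$, and the
smallest goes down by the same amount. Since $c(j-1)i=2c\binom i2+ci(j-i)$, the functor
${\mathcal L}^{c(j-1)}\otimes\Psi$ preserves and reflects \eqref{eq:qBPS}.
\hfill$\Box$

\subsection{Smooth models at a wall}\label{models}
Fix a bound $R$ and consider only $\gamma\in\sS$ with $|\gamma|\leq R$. Choose $c$ so that all
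$\delta_c$-semistable ADHM sheaves of these types have slopes in $[-c,c]$. Then take $|D|$ large.

Let $\CB$ be the abelian category of data $(E,V,Q,\Phi,\psi,\varrho,\xi,\eta)$ with no relations. Here $E$ is any coherent
sheaf, $V,\Phi,\psi$ are as above, $Q$ is a coherent sheaf on $D$, and
\[
\varrho:E\to Q,\qquad \xi:Q\to Q\otimes L_2,\qquad \eta:Q\to V\otimes K_X|_D .
\]
Put
\[
\theta=\deg E+\delta_c\dim V-\mu\,\rk E+\frac12\sum_{p\in D}(\rk E-\dim Q_p).
\]
An object with $\theta=0$ is semistable if $\theta\leq0$ on all its subobjects. Call an object regular if $E$ is locally
free with slopes in $[-c,c]$ and $\varrho$ induces $E|_D\simeq Q$. Regular objects are closed under
extensions and direct summands, and they form open substacks of the $\CV_D(\gamma)$.
Let $\CA$ be the abelian category of iterated extensions of regular stable objects with $\theta=0$. Let $\mfa(\gamma)$ be
the stack of its objects of type $\gamma$.

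\begin{lemm}\label{ambient}
$(i)$ The stack $\mfa(\gamma)$ is open in $\CV_D(\gamma)$, of finite type, and has a separated good moduli space.

$(ii)$ The critical points of $w$ on $\mfa(\gamma)$ are the $\delta_c$-semistable ADHM sheaves. The subobjects in
$\CA$ of such a point are its ADHM subobjects with $e'+\delta_cv'=\mu r'$.
\end{lemm}

{\it Proof.} $(i)$ The stack of objects of $\CB$ of type $\gamma$ with all $\dim Q_p=r$ is affine over
$\mathfrak{Coh}(X)\times BGL_v\times BGL_r^{D}$. Semistability is defined by a rational combination of determinant
line bundles. It is open because subsheaves of degree bounded below are parameterized by finitely many Quot schemes.

Let $E''$ be $E$, or a Harder-Narasimhan quotient beyond a gap larger than $\deg L_1+|D|$. If its slopes are less than
$-|D|$, then $(E'',0,0)$ is a quotient object, and semistability forces $\deg E''/\rk E''\geq\mu-|D|/2$. So the smallest slope of $E$
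is bounded below, and the semistable locus is of finite type. By (G1) it has a separated good moduli space,
whose closed points are the polystable objects. Remove the fibers which meet the closed locus of nonregular objects.
What remains is the set of objects whose associated polystable object is regular, which is $\mfa(\gamma)$.

$(ii)$ A saturated ADHM subobject of a regular critical point is a subobject in $\CB$ with
$\theta=e'+\delta_cv'-\mu r'$. So semistability in $\CB$ implies $\delta_c$-semistability.

Conversely, take a $\delta_c$-semistable ADHM sheaf and a subobject $\CE'=(E',V',Q')$ in $\CB$ with $\theta(\CE')\geq0$.
Let $\bar E$ be the saturation of $E'$, put $\bar\theta=\deg\bar E+\delta_c\dim V'-\mu\,\rk\bar E$, and let
$D'=\{p\in D\mid Q'_p\neq\bar E_p\}$. If $\bar E/E'$ has length $l_p$ at $p\in D$, then $\dim Q'_p\geq\rk E'-l_p$.
If $l_p=0$, then $Q'_p\supset\bar E_p$. Thus $l_p+\frac12(\dim Q'_p-\rk E')$ is nonnegative, and is at least $\frac12$ for
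$p\in D'$. It follows that
\[
0\leq\theta(\CE')\leq\bar\theta-\tfrac12|D'|,
\]
and that $\theta(\CE')=\bar\theta$ only if $E'=\bar E$ and $D'=\emptyset$.

Now $\bar\theta$ is bounded above independently of $D$. Hence so is $|D'|$, and $\bar E$ lies in a bounded family
independent of $D$. The maps $\bar E\to(E/\bar E)\otimes L_2$ and $\bar E\to(V/V')\otimes K_X$ induced by $\Phi_2$ and
$\phi$ vanish on $D\setminus D'$. For $|D|$ large they therefore vanish identically, and $(\bar E,V')$ is an ADHM subobject.
Semistability gives $\bar\theta\leq0$. So $\theta(\CE')=0$ and $\CE'$ is this ADHM subobject.
In particular the stable factors in $\CB$ are semistable ADHM sheaves, and they are regular by the choice of $c$.
\hfill$\Box$

Choose a sign and write $\varsigma=\varsigma_\pm$. Let $\CH(\gamma)\subset\mfa(\gamma)$ be the locus of objects which are
$\varsigma$-semistable in $\CA$. By Lemma \ref{ambient}, its critical locus consists of the ADHM sheaves which are semistable on
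the chosen side of the wall. So $\CH(\gamma)$ can be used to define $\CT^\pm_\tau(\gamma)$.

Let $P$ be an $m$-dimensional representation of a finite group $\Pi$. A pair is an object $\CE$ of $\CA$ together with a linear map
$f:P\to E_o\oplus V$. For $y\in\IQ$ call it $y$-semistable if every nonzero subobject of $\CE$ has $\varsigma\leq y$,
and every nonzero quotient of $\CE$ killing $f$ has $\varsigma\geq y$. Let $\mfp_y(\gamma)$ be the stack of such pairs.
It is the semistable locus of a line bundle on a vector bundle over $\mfa(\gamma)$. So it is smooth, and like
$\CH(\gamma)$ it has a separated good moduli space. It carries the pullback of $w$ and an action of $\Pi$.

If $y$ is not the slope of a type under consideration, then $\mfp_y(\gamma)$ is an algebraic space. Indeed, for an automorphism $A \neq 1$ the
image of $A-1$ would have slope $y$. For $y<-1$ only the zero pair is semistable. For $y>1$ semistability means that
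no nonzero quotient kills $f$. \emph{This last condition is the same for both signs.} We denote the resulting space by $\mfp_\infty(\gamma)$.

\subsection{Window identities}\label{windows}
Fix $\gamma$ and a primitive $\gamma_0\in\sS$, and let $y=\varsigma(\gamma_0)$. Put
\[
\begin{gathered}
\CH_j=\CH(j\gamma_0),\qquad \CY_j=\mfp_y(\gamma-j\gamma_0),\qquad \CY=\CY_0,\\
N=B(\gamma_0,\gamma_0),\qquad a=B(\gamma,\gamma_0)+m|\gamma_0|,\qquad b=B(\gamma_0,\gamma).
\end{gathered}
\]
Replacing $\CY$ by $\CY_j$ lowers $a$ and $b$ by $Nj$. Let $\CY_j^\pm\subset\CY_j$ be the semistable loci for parameters just above and
just below $y$. Thus $\CY_j^-$ consists of the pairs without a subobject of slope $y$, and $\CY_j^+$ of those without a quotient of slope $y$ killing $f$.

A closed point of $\CY$ is the direct sum of a stable pair and of $\bigoplus_iS_i\otimes U_i$, with distinct stable objects
$S_i\in\CH_{j_i}$ and vector spaces $U_i$. Put $d_i=\dim U_i$ and $h=\sum j_id_i$. The stabilizer is $G=\prod GL(U_i)$. Formula \eqref{eq:B} computes the
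character of $T-\mathrm{Lie}\,G$. So up to a trivial summand the tangent space is
\be\label{eq:T}
T=\bigoplus_{i,i'}\Hom(U_i,U_{i'})^{\oplus\omega_{ii'}}\oplus\bigoplus_iU_i^{\oplus j_i(a-Nh)}
\oplus\bigoplus_i(U_i^\vee)^{\oplus j_i(b-Nh)},
\ee
where $\omega_{ii'}=\delta_{ii'}+Nj_ij_{i'}$ is symmetric. The same description holds for $\CY=\CH_l$, if we put
$\CY_j=\CH_{l-j}$ and $a=b=Nl$. Lemma \ref{peel} below includes this case.

Let $\sigma_j:\CH_j\times\CY_j\to\CY$ be the direct sum map. Define $\sW_{[s,t]}(\CY)\subset D(\CY)$ by requiring that, for all $j\geq1$,
the weights $q$ of $\sigma_j^*F$ satisfy
\[
N\binom j2+sj\leq q\leq tj-N\binom{j+1}2 .
\]
A round bracket makes the corresponding inequality strict. These categories change only at a discrete set of values of
$s$ and $t$. The duality $F\mapsto F^\vee$ exchanges $\sW_{[s,t]}$ and $\sW_{[N-t,N-s]}$. Put
$\sT_s(\CH_j)=\sW_{[s,s+Nj]}(\CH_j)$. Its defining inequalities are \eqref{eq:qBPS} with $\tau=s$. On a product of stacks, $\boxtimes$ denotes the subcategory
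obtained by imposing the weight conditions of all factors.

The statements of this subsection also hold $\Pi$-equivariantly. The functors are equivariant, and all local verifications can be made after
forgetting the action. They hold as well after multiplying all stacks by a further product of stacks of the above kinds,
with weight conditions imposed on it. The local models and their generators then acquire a factor which the proofs do not touch.

\begin{lemm}\label{peel}
$(i)$ If $t-s\geq b$, there is a semiorthogonal decomposition
\[
\sW_{[s,t]}(\CY)=\langle\ldots,\CC_2,\CC_1,\sW_{(s,t]}(\CY)\rangle,\qquad
\CC_j=\sT_s(\CH_j)\boxtimes\sW_{(s+Nj,t]}(\CY_j),
\]
in which the objects of the $\CC_j$ restrict to zero on $\CY^-$.

$(ii)$ If $t-s\geq a$, the same holds with the order reversed and with $\CY^+$ in place of $\CY^-$.
\end{lemm}

{\it Proof.} $(i)$ Let $\mathfrak{Ex}_j$ be the stack of extensions with subobject in $\CH_j$ and quotient in $\CY_j$, with projections
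${\mathfrak p}$ to $\CY$ and ${\mathfrak q}$ to $\CH_j\times\CY_j$. Put $q_j=N\binom j2+sj$ and
\[
\Ind_j={\mathfrak p}_*{\mathfrak q}^*,\qquad \Res_jF=\text{the weight $q_j$ part of }\sigma_j^*F .
\]
Let $\sW^{\leq j}\subset\sW_{[s,t]}(\CY)$ be the common kernel of the $\Res_{j'}$ with $j'>j$. Then $\sW^{\leq0}=\sW_{(s,t]}(\CY)$. We claim:
\begin{itemize}
\item[(a)] $\Res_j(\sW^{\leq j})\subset\CC_j$ and $\Ind_j(\CC_j)\subset\sW^{\leq j}$.
\item[(b)] For $F\in\sW^{\leq j}$ and $A\in\CC_j$, restriction to split extensions gives an isomorphism $\Hom(F,\Ind_jA)\to\Hom(\Res_jF,A)$.
\item[(c)] The counit $\Res_j\Ind_jA\to A$ is an isomorphism for $A\in\CC_j$.
\end{itemize}
These claims say that $\Ind_j$ is fully faithful with left adjoint $\Res_j$. Hence
$\sW^{\leq j}=\langle\CC_j,\sW^{\leq j-1}\rangle$, which proves $(i)$. They can be checked on local models, and there on bundles $\Gamma\otimes\CO$.

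Let $I$ index ordered bases of the $U_i$. We call the basis of one $U_i$ a block, and we extend the notation $j_\iota$,
$\omega_{\iota\kappa}$ to $\iota,\kappa\in I$. By (G2), the local models of $\CH_j\times\CY_j$ and $\mathfrak{Ex}_j$ have one component for each cocharacter $\lambda=1_S$,
where $S\subset I$ is a union of initial segments of the blocks with $\sum_{\iota\in S}j_\iota=j$. In particular $\mathfrak p$ is proper.

The left side of (b) is computed by the $G^\lambda$-invariants of
$F^\vee\otimes A\otimes\IC[T^{\lambda>0}]\otimes\wedge^\bullet{\mathfrak u}^\vee$ over $T^\lambda$, where $\mathfrak u$ is the nilradical of
$\mathrm{Lie}\,G^{\lambda\geq0}$. The $\lambda$-weights of $F^\vee\otimes A$ are nonpositive, and the generators of the last two factors have negative weight.
So these factors do not contribute, and (b) follows.

Label an irreducible representation $\Gamma_x$ of $G$ by $x=\chi+\rho\in\IR^I$. Here $\chi$ is its extremal weight which is nondecreasing on each block, and
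$\rho=(\frac{1-d_i}2,\ldots,\frac{d_i-1}2)$ on the $i$-th block. If $S$ consists of initial segments of lengths $d_i'$, the smallest $1_S$-weight of $\Gamma_x$ is
$x(S)+\frac12\sum d_i'(d_i-d_i')$. The corresponding weight space is the irreducible representation $\Gamma^\lambda_\chi$ of $G^\lambda$ with extremal weight $\chi$.
The largest weight is computed in the same way from final segments. In the notation of appendix \ref{zon} we have
$\omega(S,S^c)=Nj(h-j)+\sum d_i'(d_i-d_i')$. Therefore $\Gamma_x\otimes\CO$ lies in $\sW_{[s,t]}$ if and only if $x\in\Sigma_I(\ell,u)$, where
\[
\ell_\iota=j_\iota\big(s+\tfrac N2(h-1)\big),\qquad u_\iota=j_\iota\big(t-\tfrac N2(h+1)\big).
\]
Since $x$ increases strictly on blocks, its tight sets consist of initial segments. On the component $S$, the image of $\Gamma_x\otimes\CO$ under $\Res_j$ is
$\Gamma_\chi^\lambda\otimes\CO$ if $S$ is tight for $x$, and zero otherwise. For a generator of $\sW^{\leq j}$, such a tight $S$ must be the largest tight set $S(x)$.

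Now let $\chi$ be the extremal weight of any irreducible representation of $G^\lambda$, and put $x=\chi+\rho$. With $x',x''$ as in the appendix, the labels of its two factors are
\[
x'_\iota-\tfrac N2j_\iota(h-j)\quad(\iota\in S),\qquad x''_\kappa+\tfrac N2j_\kappa j\quad(\kappa\notin S).
\]
By Lemma \ref{zonotope}$(ii)$, the bundle $\Gamma^\lambda_\chi\otimes\CO$ lies in $\CC_j$ exactly when $x\in\Sigma_I(\ell,u)$ and $S(x)=S$. This proves the first half of (a).
Such an $x$ increases strictly on blocks. Otherwise $x_\kappa\leq x_\iota$ for some $\iota\in S$, $\kappa\notin S$ in one block, and exchanging
them would give a tight set not contained in $S$.

To compute $\Ind_j(\Gamma^\lambda_\chi\otimes\CO)$, resolve $T^{\lambda\geq0}\subset T$ by its Koszul complex and apply the Borel-Weil-Bott theorem, as in \cite{SV,HLS}.
The zeroth term gives a map $\Gamma_x\otimes\CO\to\Ind_j(\Gamma^\lambda_\chi\otimes\CO)$. By \eqref{eq:T}, its cone is an iterated extension of shifted bundles whose labels are, up to
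permutations within blocks,
\[
\tilde x=x+\sum_{\iota\in S,\,\kappa\notin S}c_{\iota\kappa}(e_\iota-e_\kappa)+\sum_{\iota\in S}c_\iota e_\iota,
\qquad 0\leq c_{\iota\kappa}\leq\omega_{\iota\kappa},\quad 0\leq c_\iota\leq j_\iota(b-Nh),
\]
with the $c$ not all zero. The hypothesis gives $j_\iota(b-Nh)\leq u_\iota-\ell_\iota$. So by Lemma \ref{zonotope}$(iii)$ the cone lies in $\sW^{\leq j-1}$.
This proves the second half of (a). The composite
$\Res_j(\Gamma_x\otimes\CO)\to\Res_j\Ind_j(\Gamma_\chi^\lambda\otimes\CO)\to\Gamma^\lambda_\chi\otimes\CO$ is the identification of the lowest weight space. Its first
arrow is an isomorphism, so (c) follows.

$(ii)$ Exchanging subobjects with quotients replaces $\lambda$ by $-\lambda$ and exchanges $a$ with $b$ in \eqref{eq:T}. Apply the proof of $(i)$ with all weights negated, and
conjugate the result by $F\mapsto F^\vee$.
\hfill$\Box$

\begin{lemm}\label{restrict}
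For every $s$, restriction gives equivalences
$\sW_{(s,s+b]}(\CY)\simeq D(\CY^-)$ and $\sW_{(s,s+a]}(\CY)\simeq D(\CY^+)$.
\end{lemm}

{\it Proof.} Consider $\CY^-$. Full faithfulness can be checked on the generators of a local model. The unstable locus in $T$ is stratified by the dimension vector of the largest
subrepresentation of $\bigoplus U_i$ killed by the covectors in \eqref{eq:T}. This is the Kempf-Ness stratification for a determinant character, and its cocharacters are the $1_S$.
The normal bundle of a stratum has weight $-1$ and rank $Nj(h-j)+j(b-Nh)=j(b-Nj)$. This is the length of the interval of weights allowed by $\sW_{(s,s+b]}$, so (G3) applies.

Every object of $D(\CY^-)$ extends to $\CY$. The extension lies in $\sW_{[s',t']}$ for some interval containing $[s,s+b]$. By Lemma \ref{peel}$(i)$, the categories
$\sW_{[s',t']}$ and $\sW_{(s',t']}$ have the same image in $D(\CY^-)$ whenever $t'-s'\geq b$. By duality so does $\sW_{[s',t')}$. Finitely many such steps shrink the interval to $(s,s+b]$.
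The proof for $\CY^+$ is the same, with quotients and Lemma \ref{peel}$(ii)$.
\hfill$\Box$

\begin{coro}\label{halo}
Suppose that $\nu=a-b=\langle\gamma_0,\gamma\rangle+m|\gamma_0|$ is positive. Then $D(\CY^+)$ has a finite $\IC[w]$-linear semiorthogonal decomposition with components
\be\label{eq:component}
\sT_{s_1}(\CH_{j_1})\boxtimes\cdots\boxtimes\sT_{s_l}(\CH_{j_l})\boxtimes D(\CY_j^-),\qquad j=j_1+\cdots+j_l .
\ee
Here $l\geq0$, $j_i\geq1$, $j_i\tau_i\in\IZ$, $0<\tau_1<\cdots<\tau_l\leq\nu$, and $s_i=\tau_i+N(j_1+\cdots+j_{i-1})$. The total central weight of the first $l$ factors is
\be\label{eq:weight}
N\binom j2+\sum_ij_i\tau_i .
\ee
\end{coro}

{\it Proof.} Start from $D(\CY^+)\simeq\sW_{(0,a]}(\CY)$ and raise the left endpoint to $\nu$ using Lemma \ref{peel}$(i)$. At the value $\tau_1$ the components
$\sT_{\tau_1}(\CH_{j_1})\boxtimes\sW_{(\tau_1+Nj_1,a]}(\CY_{j_1})$ split off. Treat their last factors in the same way. The process ends with last factors
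$\sW_{(\nu+Nj,a]}(\CY_j)$, which are equivalent to $D(\CY_j^-)$ by Lemma \ref{restrict}. All functors are $\IC[w]$-linear because $w$ is additive in exact sequences.
Finally, \eqref{eq:weight} is the sum of the numbers $N\binom{j_i}2+j_is_i$.
\hfill$\Box$

\section{Wallcrossing Formulas}

From now on $m$ is so large that $\nu\geq1$ for all types under consideration.

\subsection{ADHM categories via windows}

\begin{lemm}\label{MFwindow}
The category $\MF(\sT_\tau(\CH_l))$ is $\CT^\pm_\tau(l\gamma_0)$. Applying $\MF$ to \eqref{eq:component} gives
\[
\CT^\pm_{\tau_1}(j_1\gamma_0)\otimes\cdots\otimes\CT^\pm_{\tau_l}(j_l\gamma_0)\otimes\MF(\CY^-_j),
\]
and the same holds $\Pi$-equivariantly.
\end{lemm}

{\it Proof.} Clearly $\MF(\sT_\tau(\CH_l))\subset\CT^\pm_\tau(l\gamma_0)$. An object $F$ of the second category lies in $\MF(\sW_{[s,t]}(\CH_l))$ for some $s\leq\tau$ and
$t\geq\tau+Nl$. If $s<\tau$, all the functors $\Res_j$ in the proof of Lemma \ref{peel} kill $F$. By (M4), $F$ then lies in $\MF(\sW_{(s,t]}(\CH_l))$. After finitely many steps we reach $s=\tau$.
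In central weight $N\binom l2+l\tau$, the lower bound for $\sigma_{l-j}$ is equivalent to the upper bound in \eqref{eq:qBPS} for $\sigma_j$. So the part of $\sW_{[\tau,t]}(\CH_l)$ of this weight is
$\sT_\tau(\CH_l)$, which proves the first claim.

Apply Corollary \ref{halo} with $\gamma=j_i\gamma_0$ and trivial $\Pi$. After a twist by a line bundle, it exhibits $\sT_{s_i}(\CH_{j_i})$ as a component of $D(Z_i)$ for a smooth separated algebraic space $Z_i$. In particular
the categories $\CT^\pm$ have classes in $\sK$. Decomposing one factor at a time exhibits \eqref{eq:component} as a component of $D(Z_1\times\cdots\times Z_l\times\CY_j^-)$. The embeddings commute with external products.
So the equivalence (M3) maps each tensor product of components into the corresponding component on the product space. Both families are semiorthogonal decompositions, so each of these inclusions is an equivalence.
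\hfill$\Box$

\subsection{Twisted classes and wallcrossing}\label{wallsect}

{\it Proof of Theorem \ref{main}.} $(i)$ Take $\Pi$ trivial and put ${\mathcal D}_m(\gamma)=\MF(\mfp_\infty(\gamma))$. Choose either sign and decrease $y$ from above $1$ to below $-1$. At each of the finitely many
slopes, decompose the last tensor factor by Corollary \ref{halo}, (M4) and Lemma \ref{MFwindow}. At the end only the zero pair remains, and its category is the tensor unit.
When $\gamma_i$ splits off, the type of the pair is $\gamma_{i+1}+\cdots+\gamma_l$ up to a multiple of $\gamma_i/j(\gamma_i)$. So the bound $\tau_i\leq\nu$ is the stated one, and we obtain \eqref{eq:SOD}.

$(ii)$ It suffices to work modulo $|\gamma|>R$ for each $R$. Let $\zeta$ have order $k$. Let $\Pi\subset GL_k$ be the Heisenberg group, generated by the cyclic shift and by
$\mathrm{diag}(1,\zeta,\ldots,\zeta^{k-1})$. Let $P$ be a large multiple of its defining representation, so that $k$ divides $m$.
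The center of $\Pi$ is the group of $k$-th roots of unity. Letting it act by scalars on $P$ and on $\CE$ simultaneously fixes $f$.
Hence $\MF([\mfp_y(\gamma)/\Pi])$ is a direct sum of parts of weight $q\in\IZ/k$, and the functors of Corollary \ref{halo} add weights.
For $y$ not a slope put
\[
Z_y=\sum_{\gamma\in\sS\cup\{0\}}Z_y(\gamma)z^\gamma,\qquad
Z_y(\gamma)=\sum_{q\in\IZ/k}\zeta^q\,\big[\MF([\mfp_y(\gamma)/\Pi])_q\big].
\]
Tensoring with the three determinant line bundles shifts $q$ by $r$, $n(\gamma)$ and $v$. So $Z_y(\gamma)=0$ unless $k$ divides $\gamma$.

The group $\Pi$ has $\gcd(q,k)^2$ irreducible representations of central weight $q$. Therefore for $y<-1$
\[
Z_y=c_k\,z^0,\qquad c_k=\sum_{q\in\IZ/k}\zeta^q\gcd(q,k)^2=\sum_{x\in(\IZ/k)^2}\ \sum_{q:\,qx=0}\zeta^q .
\]
The inner sum is $1$ if $x$ has order $k$, and $0$ otherwise. Thus $c_k>0$.

Now cross the slope $y=\varsigma(\gamma_0)$, and consider the part of $Z$ supported on one coset $\gamma+\IZ\gamma_0$. The number $\nu$ is constant on the coset. We may assume that the coset contains a type divisible by $k$, since otherwise this part is zero on both sides.
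Then $k$ divides $\nu$. By Corollary \ref{halo}, Lemma \ref{MFwindow} and \eqref{eq:weight},
\[
Z_{y+}(\gamma)=\sum_{j\geq0}\zeta^{N\binom j2}\,C_j\,Z_{y-}(\gamma-j\gamma_0),
\]
where
\[
\sum_jC_jz^j=\prod_{0<\tau\leq\nu}\Big(1+\sum_{i\geq1,\ i\tau\in\IZ}\zeta^{i\tau}[\CT^\pm_\tau(i\gamma_0)]z^i\Big).
\]
Since the categories are periodic in $\tau$, the coefficient of $z^j$ in the logarithm of this product is
\[
\sum_{q=1}^{j\nu}\zeta^q\Lambda^\pm_{q/j}(j\gamma_0)
=\big(1+\zeta^j+\cdots+\zeta^{j(\nu-1)}\big)\sum_{q=1}^j\zeta^q\Lambda^\pm_{q/j}(j\gamma_0).
\]
The first factor on the right is $\nu$ if $k$ divides $j$, and zero otherwise. On multiples of $k$, the function $j\mapsto\zeta^{N\binom j2}$ is a character and equals $\zeta^{\varepsilon\binom j2}$.
So on this coset, crossing $y$ multiplies $Z$ by
\be\label{eq:jump}
\exp\Big(\nu\sum_{j\geq1}jJ^\pm_\zeta(j\gamma_0)z^{j\gamma_0}\Big).
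\ee

The formula
\[
{\sf e}_\beta\cdot z^\gamma=\big(\langle\beta,\gamma\rangle+m|\beta|\big)z^{\beta+\gamma}
\]
defines a representation of our Lie algebra. In it, \eqref{eq:jump} is the action of
$\exp(\sum_jJ^\pm_\zeta(j\gamma_0){\sf e}_{j\gamma_0})$. Let $G_\pm$ be the two sides of \eqref{eq:KS}. Crossing all slopes in increasing order gives
\[
c_k\,G_+\cdot z^0=Z_\infty=c_k\,G_-\cdot z^0,
\]
because $\mfp_\infty$ does not depend on the sign. So $G_-^{-1}G_+$ fixes $z^0$. If its logarithm had a nonzero term $\sum c_\beta{\sf e}_\beta$ of lowest degree, we would get
$\sum m|\beta|c_\beta z^\beta=0$, which is impossible. Hence $G_+=G_-$.
\hfill$\Box$

\section{Applications}

\subsection{Comparison with the Chuang-Diaconescu-Pan formula}\label{numsect}
Let $\chi(\CC)$ be the Euler characteristic of the periodic cyclic homology $HP(\CC)$ over $\IC((u))$. For a smooth quasi-projective $Z$, Efimov \cite{Ef} identifies $HP(\MF(Z))$ with the
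vanishing cohomology of $w$. So it is finite dimensional, and
\be\label{eq:Behrend}
\chi(\MF(Z))=(-1)^{\dim Z}\chi^B(\mathrm{Crit}\,w),
\ee
where $\chi^B$ is Behrend's weighted Euler characteristic. Both sides satisfy Nisnevich excision, so this extends to algebraic spaces. For quotients by finite groups, $HP$ is computed from the
fixed loci \cite{CKS} and is again finite dimensional.

Periodic cyclic homology is additive for semiorthogonal decompositions. It is also multiplicative on our categories. Indeed, the periodic complex consists of Banach spaces over $\IC((u))$. If its cohomology is finite dimensional, the differential has
closed image and the complex splits continuously, so the K\"unneth formula for mixed complexes passes to $HP$. Thus $\chi$ and $\dim HP$ are ring homomorphisms $\sK\to\IZ$.

For $\gamma=(\alpha,1)$, the stack $\CH(\gamma)$ is a trivial $\IC^\times$-gerbe over a smooth algebraic space of dimension $B(\gamma,\gamma)+1$, and $\CT_0^\pm(\gamma)$ is the factorization category of that space.
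By \cite[Lemma 3.1]{CDP}, together with duality for $\delta<0$, the invariant $A_\delta(\alpha)$ is $\chi^B$ of the moduli space. So \eqref{eq:Behrend} gives
\[
\chi(\CT_0^\pm(\alpha,1))=(-1)^{r\deg M_1+n(\alpha)}A_\pm(\alpha).
\]
Put $H'(\alpha)=(-1)^{r\deg M_1+1}\chi(J_1(\alpha,0))$ and $A_\pm(0)=1$. Then \eqref{eq:vone} becomes
\[
A_+(\alpha)=\sum_{l\geq1}\frac{(-1)^{l-1}}{(l-1)!}\sum_{\alpha_1+\cdots+\alpha_l=\alpha}A_-(\alpha_l)
\prod_{i=1}^{l-1}(-1)^{n(\alpha_i)}n(\alpha_i)H'(\alpha_i).
\]
The value $\alpha_l=0$ occurs only for $\delta_c=0$. These are the two formulas of \cite[Thm. 1.1]{CDP}, with $H'$ in place of $H$. The formula for $\delta_c=0$ determines $n(\alpha)H(\alpha)$ recursively.
Comparing the two versions therefore shows that $H'=H$ on every type which contributes.

For rank one Higgs sheaves, the chart is a trivial gerbe over the product of $\mathrm{Pic}^e(X)$ and a vector space with a quadratic form. Hence $\dim HP$ takes the value $4^g$ on $J_1(1,e,0)$.
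So this class is nonzero in every genus, although its Euler characteristic vanishes for $g\geq1$.

\subsection{The resolved conifold}\label{conifold}
Let $X={\mathbb P}^1$, $M_1=M_2=\CO(1)$, $\delta_c=0$ and $\mu=n-1$ for an integer $n\geq1$. A semistable object has $E=\CO(n-1)^{\oplus r}$ and $\Phi_i=\phi=0$. It is therefore a representation of the Kronecker quiver with $n$ arrows,
and we may define the categories using $D=\emptyset$.

On the negative side only multiples of $\gamma_0=(1,n-1,0)$ and $\gamma_0=(0,0,1)$ are semistable. Both have $N=-1$, so \eqref{eq:qBPS} gives $[\CT_0^-(\gamma_0)]=1$ and $\CT^-_\tau(j\gamma_0)=0$ for $j\geq2$.
For $\zeta$ of order $k$, formula \eqref{eq:J} yields $J^-_\zeta(kj\gamma_0)=(-1)^{j-1}/(kj)^2$. The map ${\sf e}_\gamma\mapsto k^{-2}{\sf e}_{k\gamma}$ is a Lie algebra homomorphism. So \eqref{eq:KS} implies
\[
J^+_\zeta(k\gamma)=k^{-2}J_1^+(\gamma)\qquad\text{for all }\gamma\in\sS,
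\]
where the $J_1^+(\gamma)$ are the rational numbers given by the usual factorization for the Kronecker quiver. This determines every $[\CT^+_\tau(\gamma)]$.

For example, let $n=3$ and $\gamma=(1,2,1)$. The diagonal formula of \cite{R2} gives $J_1^+(\gamma)=3$ and $J_1^+(2\gamma)=21/4$, and hence $J_{-1}^+(2\gamma)=3/4$. Therefore
\[
[\CT^+_0(2\gamma)]=9,\qquad [\CT^+_{1/2}(2\gamma)]=6 .
\]
The identity for $\zeta=1$ alone gives only the sum $15$. For comparison, the coarse moduli space is the ${\mathbb P}^5$ of plane conics, and Kuznetsov's decomposition \cite{Ku} of the derived category of the universal conic has two components, with
Euler characteristics $9$ and $6$.

\appendix
\section{Zonotopes}\label{zon}
This appendix proves the combinatorial facts used in Lemma \ref{peel}. Let $I$ be a finite set, let $\omega_{\iota\kappa}=\omega_{\kappa\iota}\geq0$ for $\iota\neq\kappa$, and let $\ell\leq u$ in $\IR^I$.
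Write $x(S)=\sum_{\iota\in S}x_\iota$ and $\omega(S,S')=\sum_{\iota\in S,\kappa\in S'}\omega_{\iota\kappa}$. Let $\Sigma_I(\ell,u)$ be the set of $x\in\IR^I$ with
\[
\ell(S)-\tfrac12\omega(S,S^c)\leq x(S)\leq u(S)+\tfrac12\omega(S,S^c)\qquad\text{for all }S\subset I.
\]
Call $S$ tight for $x$ if the first inequality is an equality. Given $S$ and any $x\in\IR^I$, put
\[
x'_\iota=x_\iota+\tfrac12\omega(\{\iota\},S^c)\quad(\iota\in S),\qquad
x''_\kappa=x_\kappa-\tfrac12\omega(S,\{\kappa\})\quad(\kappa\notin S).
\]

\begin{lemm}\label{zonotope}
$(i)$ Each $x\in\Sigma_I(\ell,u)$ has a largest tight set $S(x)$.

$(ii)$ One has $x\in\Sigma_I(\ell,u)$ and $S(x)=S$ if and only if $x'\in\Sigma_S(\ell,\ell)$, $x''\in\Sigma_{S^c}(\ell,u)$ and $S(x'')=\emptyset$.

$(iii)$ In that case let $\tilde x=x+\sum c_{\iota\kappa}(e_\iota-e_\kappa)+\sum c_\iota e_\iota$, summed over $\iota\in S$ and $\kappa\notin S$. Suppose that
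$0\leq c_{\iota\kappa}\leq\omega_{\iota\kappa}$ and $0\leq c_\iota\leq u_\iota-\ell_\iota$, and that not all $c$ vanish. Then $\tilde x\in\Sigma_I(\ell,u)$ and $S(\tilde x)\subsetneq S$.
\end{lemm}

{\it Proof.} Consider the compact convex set of points admitting a presentation
\[
x_\iota=y_\iota+\sum_{\kappa\neq\iota} z_{\iota\kappa},\qquad \ell_\iota\leq y_\iota\leq u_\iota,\qquad
z_{\iota\kappa}=-z_{\kappa\iota},\qquad |z_{\iota\kappa}|\leq\tfrac12\omega_{\iota\kappa}.
\]
Its support function is $f(\lambda)=\sum_\iota\max(\ell_\iota\lambda_\iota,u_\iota\lambda_\iota)+\frac12\sum_{\{\iota,\kappa\}}\omega_{\iota\kappa}|\lambda_\iota-\lambda_\kappa|$. This satisfies
\[
f(\lambda)=\int_0^\infty\big(f(1_{\lambda>p})+f(-1_{\lambda<-p})\big)\,dp .
\]
So the set is cut out by the inequalities for $\lambda=\pm1_S$, and it equals $\Sigma_I(\ell,u)$.

In any presentation, $S$ is tight exactly when $y_\iota=\ell_\iota$ and $z_{\iota\kappa}=-\frac12\omega_{\iota\kappa}$ for all $\iota\in S$, $\kappa\notin S$. Hence unions of tight sets are tight, which is $(i)$.
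A presentation of $x$ in which $S$ is tight amounts to presentations of $x'\in\Sigma_S(\ell,\ell)$ and $x''\in\Sigma_{S^c}(\ell,u)$. Moreover $S'\subset S^c$ is tight for $x''$ exactly when $S\cup S'$ is tight for $x$. This is $(ii)$.

For $(iii)$, adding the $c$ to $y$ and $z$ gives a presentation of $\tilde x$ in which $S$ is not tight. If $S'$ is tight for $\tilde x$, then $S'\setminus S$ is tight for $x''$, and so it is empty.
\hfill$\Box$

\end{document}
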